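# Inference in Staggered Difference-in-Differences Without Independent Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that variation in treatment timing permits finite-sample inference in difference-in-differences (DID) when the source of spatial correlation is unknown and the panel is short. The errors may contain any number of independent Gaussian factors, with arbitrary loadings and arbitrary, nonstationary serial correlation. With $G$ adoption dates, form the $G\times G$ matrix of DID contrasts of every cohort at every date. We prove that the ordinary $t$-test on the eigenvalues of its symmetric part is valid at all levels up to 5%. If factors may be dependent within blocks of size $b$, Student's distribution with $G/b-1$ degrees of freedom applies. This bound is attained when $b$ divides $G$, and informative inference is impossible when $G\le b$. For $b\ge2$, the interval has asymptotically the shortest possible length, including the constant, at a benchmark with independent units.

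*Keywords:* spatial correlation; staggered adoption; linear factor model; Student's $t$

*JEL Codes:* C12; C21; C23

## 1 Introduction

Clustered standard errors allow for serial correlation in DID, provided the clusters are independent. Ferman (2019) shows how badly they can fail when clusters share common shocks. He also explains why the problem is hard to repair. The researcher may not know which units are close to each other, the panel may be short, and estimators that remove common factors can handle only a few of them. His recommendations for such applications reduce the distortion, but do not control size.

We give a test that controls size in these applications, provided treatment is staggered. It needs no distance metric, no stationarity or mixing, and no bound on the number or strength of the factors. Two adoption dates and three periods suffice.

To see the idea, suppose that a factor moves one cohort when that cohort adopts, and moves a second cohort when the second adopts. The factor must load on both cohorts and be active at both dates. It therefore also moves each cohort at the *other* cohort's date. A constant treatment effect does not. These cross contrasts thus measure the spatial correlation that matters for the estimator.

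The difficulty is that we observe a single matrix of contrasts. The resulting standard error need not be consistent, and it may be strongly dependent on the estimator. Our main result, Theorem 2.1, is that Student's critical values are nevertheless valid and, in general, cannot be reduced. At levels up to 5%, this extends the theorem of Bakirov and Székely (2006), on which the test of Ibragimov and Müller (2010) rests, from independent to dependent clusters. Theorem 2.2 gives a version that needs no factor structure.

Section 3 shows that the required number of adoption dates is necessary, and quantifies the unavoidable cost in interval length. Section 4 concludes with recommendations. Proofs are in the Appendix.

## 2 The Inference Problem

### 2.1 A staggered DID model

For units $j=1,\dots,N$ and periods $t=1,\dots,T$, let
$$Y_{jt}=\alpha d_{jt}+\theta_j+\gamma_t+\eta_{jt}. \tag{1}$$
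Cohort $g\in\{1,\dots,G\}$ is treated from period $t_g$ onward, where $2\le t_1<\dots<t_G\le T$. Cohort $0$ is never treated. We condition on the treatment matrix $D=(d_{jt})$. Heterogeneous effects are considered in Corollary 2.1 and Section 2.3.4.

Let $\Delta\bar Y_{g,t}$ be the change in the mean outcome of cohort $g$ between $t-1$ and $t$. Define
$$Z_{gh}=\Delta\bar Y_{g,t_h}-\Delta\bar Y_{0,t_h},\qquad g,h=1,\dots,G.$$
Then
$$Z=\alpha I+U,\qquad U=A'\eta B,$$
for known matrices $A$ and $B$. The diagonal of $Z$ holds the usual $2\times2$ DID estimates. The other entries are placebos. Our estimator is
$$\hat\alpha=\operatorname{tr}Z/G,$$
an average of the kind used by de Chaisemartin and D'Haultfœuille (2020) and Callaway and Sant'Anna (2021).

Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm. For real $\nu>0$, we write $c_\nu(\tau)$ for the two-sided level-$\tau$ critical value of Student's distribution with $\nu$ degrees of freedom.

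### 2.2 Existing solutions

One group of methods uses a known distance between units (Conley, 1999; Müller and Watson, 2022). A second uses a long time series (Driscoll and Kraay, 1998; Vogelsang, 2012; Chernozhukov, Wüthrich and Zhu, 2021; de Chaisemartin, 2026). DellaVigna et al. (2025) learn the correlation from many auxiliary outcomes. We use none of these sources of information.

Methods for interactive fixed effects restrict the number of factors (Pesaran, 2006; Armstrong, Weidner and Zeleneev, 2022). Among them, Callaway and Tsyawo (2023) also exploit treatment timing in short panels. These methods allow the factors to violate parallel trends, which we do not. In exchange, we allow more factors than there are cohorts, periods or units.

The closest distributional result is due to Bakirov and Székely (2006). For independent normal observations with a common mean and arbitrary variances, the two-sided $t$-test is conservative at levels up to about 8.3%. This is the case in which $Z$ is diagonal with independent entries. Applied to $Z_{11},\dots,Z_{GG}$ in the presence of common shocks, that test can reject a true null with probability one, since one factor can make all $G$ estimates equal.

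### 2.3 A Student bound under spatial correlation

#### 2.3.1 Setting

Fix an integer $b\ge1$.

**Assumption 2.1 (independent shocks of rank at most $b$).** The $N\times T$ error matrix is distributed as $\sum_{k=1}^K\xi_kX_k$, where the $\xi_k$ are iid $N(0,1)$ and the $X_k$ are fixed matrices of rank at most $b$. Both $K$ and the $X_k$ are unknown and otherwise unrestricted.

Let $\mathcal M_b$ denote this class of error distributions. It is closed under independent sums.

The leading example is the factor model
$$\eta_{jt}=\sum_{f=1}^F\lambda_t(f)\mu_j(f)+\epsilon_{jt}, \tag{2}$$
conditional on the loadings. Suppose the factor paths $\lambda(f)$ and the idiosyncratic paths $\epsilon_j$ are mutually independent centered Gaussian vectors, each with its own arbitrary $T\times T$ covariance. Each contributes a Gaussian matrix whose columns lie in a fixed line. Hence (2) is in $\mathcal M_1$, for every $F$ and however the loadings relate to treatment. If the factors come in independent Gaussian blocks of at most $b$, with arbitrary dependence inside blocks, then (2) is in $\mathcal M_b$.

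More generally, $\mathcal M_1$ contains every centered Gaussian law with
$$\operatorname{cov}(\eta_{it},\eta_{js})=\sum_r\Sigma_r(i,j)\Gamma_r(t,s)$$
for positive semidefinite $\Sigma_r$ and $\Gamma_r$. Geographic, industry and network shocks may thus be present together, each with its own persistence.

#### 2.3.2 Finite-sample distribution

For $G>b$, put $\nu=G/b-1$ and $S=(Z+Z')/2$. Define
$$\hat s^2=\frac{\|S-\hat\alpha I\|^2}{G\nu}
=\frac1{G\nu}\Big[\sum_g(Z_{gg}-\hat\alpha)^2+\frac12\sum_{g<h}(Z_{gh}+Z_{hg})^2\Big]. \tag{3}$$

**Theorem 2.1.** *Let $G>b$ and $0<\tau\le0.05$. Under Assumption 2.1,*
$$\Pr\big(|\hat\alpha-\alpha|>c_\nu(\tau)\,\hat s\big)\le\tau .$$
*If $b$ divides $G$, equality holds for some distribution in $\mathcal M_b$.*

When $b=1$, the interval $\hat\alpha\pm c_{G-1}(\tau)\hat s$ is the textbook $t$-interval computed from the $G$ eigenvalues of $S$.

As an illustration, Table A.1 of Ferman (2019) includes a design with two adoption dates and three independent Gaussian factors. Tests based on two-way fixed effects and on common correlated effects reject a true null 57.6% and 54.2% of the time. Conditional on the loadings, that design is in $\mathcal M_1$. Our 5% test therefore rejects at most 5% of the time, and would do so with any number of factors.

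By conditioning, Theorem 2.1 also holds when the $X_k$ are random and independent of the $\xi_k$. This covers Gaussian scale mixtures, including heavy tails and stochastic volatility. With many units, the idiosyncratic errors need no distributional assumption. The next statement uses Ferman's local-to-zero approximation.

**Corollary 2.1.** *Fix $T$, $F$ and $G>b$. In (1) and (2), replace $\alpha$ by $\alpha_{jt}$, and assume the following.*

1. *Cohort labels, loadings, idiosyncratic paths and effect paths are iid across units, with finite variances. Every cohort has positive probability.*
2. *Conditional on the cohort, $\epsilon_{jt}$ has mean zero, and $\alpha_{jt}$ has mean $\alpha$ in treated periods.*
3. *The array $\sqrt N\lambda$ is independent of the units and has a fixed centered Gaussian law, with independent blocks of at most $b$ factors.*

*If the limit law of $\sqrt N(\hat\alpha-\alpha)$ is nondegenerate, then for $\tau\le0.05$,*
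$$\limsup_{N\to\infty}\Pr\big(|\hat\alpha-\alpha|>c_\nu(\tau)\hat s\big)\le\tau.$$

#### 2.3.3 Errors without a factor structure

A similar bound holds under a restriction on second moments. Here $b\in[1,G)$ may be any real number.

**Assumption 2.2.** $U$ is centered Gaussian, and $\mathbb E(\operatorname{tr}H'U)^2\le b\,\mathbb E\|H'U\|^2$ for every $G\times G$ matrix $H$.

**Theorem 2.2.** *Let $\tilde s^2=\|Z-\hat\alpha I\|^2/(G\nu)$, with $\nu=G/b-1$. Under Assumption 2.2, for $0<\tau\le0.05$,*
$$\Pr\big(|\hat\alpha-\alpha|>c_\nu(\tau)\,\tilde s\big)\le\tau .$$

The standard error $\tilde s$ is at least as large as $\hat s$, but the assumption is weaker. It is preserved under independent sums, and it holds for centered Gaussian errors in each of the following cases.

- *No unit leads another.* Suppose $\operatorname{cov}(\eta_{it},\eta_{js})=\operatorname{cov}(\eta_{is},\eta_{jt})$ for all $i,j,s,t$. This is known as full symmetry (Gneiting, 2002). The matrix $U$ inherits it, so $\mathbb E(\operatorname{tr}H'U)^2=\mathbb E\operatorname{tr}[(H'U)^2]\le\mathbb E\|H'U\|^2$. We can take $b=1$.
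- *Assumption 2.1 holds.* Use $(\operatorname{tr}X)^2\le\operatorname{rank}(X)\|X\|^2$.
- *The covariance of $\operatorname{vec}U$ has condition number at most $bG$.* If its extreme eigenvalues are $v_{\min}$ and $v_{\max}$, then $\mathbb E(\operatorname{tr}H'U)^2\le v_{\max}\|H\|^2$ and $\mathbb E\|H'U\|^2\ge Gv_{\min}\|H\|^2$. This case allows leads and lags.

#### 2.3.4 Heterogeneous effects and other designs

Student's critical value requires $\mathbb EZ=\alpha I$. This is automatic under the null of no effect at any horizon. It also allows centered Gaussian effect heterogeneity that is independent across units and of the other shocks, since such heterogeneity is part of $\eta$.

Now let the effects $\alpha_{jt}$ be arbitrary fixed numbers. Then $\hat\alpha$ is unbiased for $\bar\alpha$, the mean across cohorts of the average effect in the adoption period. Inference remains possible, with a much larger critical value.

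**Proposition 2.1.** *Under Assumption 2.1 with $G>b$, for arbitrary fixed effects of treatment and every $c\ge1$,*
$$\Pr(|\hat\alpha-\bar\alpha|>c\,\hat s)\le \frac{2c}{1+c^2}.$$

The order $1/c$ cannot be improved for this statistic, even with independent cohorts. If $b=1$ and the only nonzero entry of $Z$ is $Z_{11}=\xi_1-1$, the statistic is $|\xi_1|/|\xi_1-1|$.

**Remark 1 (other designs).** The size bounds use only that $Z=A'YB$ for fixed $A$ and $B$ with $A'\mathbf 1=0$, $B'\mathbf 1=0$ and $A'DB=I$. By the singular value decomposition, such matrices exist for any fixed regressor $D$, with $G$ equal to its rank after two-way demeaning. This covers continuous and non-absorbing treatments. It also allows adjacent cohorts to be pooled.

**Remark 2 (dynamics).** Suppose the effect $k$ periods after adoption is $\alpha_k$, and that it is constant for $k\ge L$. Suppose adoption dates are more than $L$ periods apart. For $k\le L$ with $t_G+k\le T$, changes from $t_h-1$ to $t_h+k$ give $\mathbb EZ=\alpha_kI$. Both theorems then apply to $\alpha_k$.

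## 3 Limits to Robust Inference

Call a confidence set $\mathcal C$ *valid* if it covers $\alpha$ with probability at least $1-\tau$ for every $\alpha$, all unit and time effects, and every error law in $\mathcal M_b$. It may use the entire panel. Write $|\mathcal C|$ for its Lebesgue measure.

### 3.1 Too few adoption dates

**Proposition 3.1.** *Let $G\le b$, and fix any error law in $\mathcal M_b$. A test of $\alpha=\alpha_0$ with size at most $\tau$ on $\mathcal M_b$ has average power at most $\tau$ against $\alpha\sim N(\alpha_0,v)$, for every $v$. Every valid confidence set has $\sup_\alpha\mathbb E_\alpha|\mathcal C|=\infty$.*

In contrast, $\hat s$ does not depend on $\alpha$. For $G>b$, our interval has constant finite expected length, and the power of our test tends to one as $|\alpha-\alpha_0|\to\infty$. Thus $G>b$ is the exact condition for informative inference. In particular, with a single adoption date and unrestricted factors, some additional assumption is unavoidable.

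### 3.2 The cost in interval length

We next ask how long a valid interval must be when the units happen to be independent. Consider a benchmark with $n$ units in each treated cohort and $N_0$ controls. The errors are independent random walks with $N(0,\sigma_u^2)$ increments. Put
$$m=\frac{(G+2)(G-1)}2,\qquad s_*^2=\frac{\sigma_u^2}{nG}\cdot\frac{bm}{G-b},$$
and let $z_\tau$ be the two-sided normal critical value.

**Theorem 3.1.** *Let $2\le b<G$ and $0<\tau\le0.05$. At the benchmark, every valid confidence set satisfies*
$$\sup_\alpha\mathbb E_\alpha|\mathcal C|\ge2z_\tau s_* .$$
*For every $\alpha$, the interval of Theorem 2.1 has expected length at most $2c_\nu(\tau)s_*\sqrt{1+n/N_0}$.*

The ratio of the two bounds tends to one as $G/b\to\infty$ and $n/N_0\to0$. At the 5% level, with $G=20$, $b=2$ and as many controls as treated units, it is below 1.19.

The proof shows that $\mathbb E\hat s^2/\operatorname{var}(\hat\alpha)=bm/(G-b)$ at the benchmark, also for $b=1$. Table 1 evaluates these formulas. We do not claim optimal length for $b=1$.

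**Table 1: Length of 95% intervals relative to $2\times1.96\,\mathrm{sd}(\hat\alpha)$**

| $G$ | 4 | 6 | 10 | 20 | 40 |
|---|---|---|---|---|---|
| Student interval, $b=1$ | 2.8 | 2.6 | 2.8 | 3.5 | 4.7 |
| Student interval, $b=2$ | 19.4 | 6.9 | 5.2 | 5.6 | 7.0 |
| Lower bound, $b=2$ | 3.0 | 3.2 | 3.7 | 4.8 | 6.6 |

*Notes:* The first two rows give root mean square lengths. The last row takes $n/N_0\to0$.

## 4 Recommendations & Concluding Remarks

When adoption is staggered and the independence of clusters is in doubt, researchers can report $\hat\alpha\pm c_{G-1}(\tau)\hat s$ next to the clustered interval. It requires only cohort means, and it is valid for any number of independent Gaussian factors. Repeating the calculation with larger $b$ shows how much dependence among factors a finding can withstand. If effects are dynamic, the contrasts should be chosen as in Remark 2, or the result should be read as a test of no effect.

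The robust interval will often be several times longer than the clustered one. Once factors may be dependent even in pairs, Theorem 3.1 shows that much of this cost is unavoidable, and essentially all of it when there are many adoption dates. The gap between the two intervals then measures how much of the reported precision comes from assuming independent clusters.

## References

Armstrong, T., Weidner, M. and Zeleneev, A. (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

Bakirov, N. and Székely, G. (2006). Student's t-test for Gaussian scale mixtures. *Journal of Mathematical Sciences* 139.

Callaway, B. and Sant'Anna, P. (2021). Difference-in-differences with multiple time periods. *Journal of Econometrics* 225.

Callaway, B. and Tsyawo, E. (2023). Treatment effects in staggered adoption designs with non-parallel trends. arXiv:2308.02899.

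Chernozhukov, V., Wüthrich, K. and Zhu, Y. (2021). An exact and robust conformal inference method for counterfactual and synthetic controls. *JASA* 116.

Conley, T. (1999). GMM estimation with cross sectional dependence. *Journal of Econometrics* 92.

Craig, J. (1991). A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. *IEEE MILCOM*.

de Chaisemartin, C. (2026). Using pre-trends for inference in difference-in-differences. arXiv:2607.21312.

de Chaisemartin, C. and D'Haultfœuille, X. (2020). Two-way fixed effects estimators with heterogeneous treatment effects. *American Economic Review* 110.

DellaVigna, S., Imbens, G., Kim, W. and Ritzwoller, D. (2025). Using multiple outcomes to adjust standard errors for spatial correlation. Working paper.

Dereziński, M., Khanna, R. and Mahoney, M. (2020). Improved guarantees and a multiple-descent curve for column subset selection and the Nyström method. *NeurIPS*.

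Driscoll, J. and Kraay, A. (1998). Consistent covariance matrix estimation with spatially dependent panel data. *Review of Economics and Statistics* 80.

Ferman, B. (2019). Inference in difference-in-differences: How much should we trust in independent clusters? arXiv:1909.01782, draft of September 2022.

Gneiting, T. (2002). Nonseparable, stationary covariance functions for space–time data. *JASA* 97.

Hiroshima, T. (2003). Majorization criterion for distillability of a bipartite quantum state. *Physical Review Letters* 91.

Ibragimov, R. and Müller, U. (2010). t-statistic based correlation and heterogeneity robust inference. *Journal of Business & Economic Statistics* 28.

Müller, U. and Watson, M. (2022). Spatial correlation robust inference. *Econometrica* 90.

Pesaran, M. H. (2006). Estimation and inference in large heterogeneous panels with a multifactor error structure. *Econometrica* 74.

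Terhal, B. and Horodecki, P. (2000). Schmidt number for density matrices. *Physical Review A* 61.

Vogelsang, T. (2012). Heteroskedasticity, autocorrelation, and spatial correlation robust inference in linear panel models with fixed-effects. *Journal of Econometrics* 166.

## A Appendix

Section A.1 proves a Student inequality for any Gaussian vector whose covariance satisfies one condition. Section A.2 verifies that condition under each of our two assumptions. Section A.3 proves the lower bounds.

### A.1 A general Student inequality

**Proposition A.1.** *Let $X$ be a centered Gaussian vector in a Euclidean space, with covariance operator $V$. Let $\|e\|^2=G>b>0$ and $\nu=G/b-1$. Put $R_s=sV(\mathrm{Id}+sV)^{-1}$, and suppose*
$$r(s):=\langle e,R_se\rangle\le b\operatorname{tr}R_s\qquad\text{for all }s>0. \tag{4}$$
*Let $\ell=\langle e,X\rangle$, $Q=\|X\|^2-\ell^2/G$ and $\kappa=Gc_\nu(\tau)^2/\nu$. If $0<\tau\le0.05$, then $\Pr(\ell^2>\kappa Q)\le\tau$.*

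Like Bakirov and Székely (2006), we start from an integral formula for the tail. For $\xi\sim N(0,1)$ and $y\ge0$,
$$\Pr(\xi^2>y)=\frac1\pi\int_1^\infty\frac{e^{-sy/2}}{s\sqrt{s-1}}\,ds . \tag{5}$$
This is Craig's (1991) formula. Both sides equal one at $y=0$, and their derivatives agree.

For real $g>1$ and $0<x<g$, define
$$h(g,x)=\frac1\pi\int_1^\infty\Big(1+\frac{sx}{g-x}\Big)^{-(g-1)/2}\frac{ds}{s\sqrt{s-1}}. \tag{6}$$
By (5) and the Laplace transform of the chi-squared law,
$$h(g,x)=\Pr\Big(t_{g-1}^2>\frac{(g-1)x}{g-x}\Big)=\Pr\Big(\mathrm{Beta}\big(\tfrac12,\tfrac{g-1}2\big)>\frac xg\Big).$$
We need a monotonicity property for real, and not only integer, $g$.

**Lemma A.1.** *If $h(g_0,x)\le0.05$, then $x>1$, and $h(g,x)\le h(g_0,x)$ for all $g\in(x,g_0]$.*

**Proof.** *Case $x\ge3$.* In (6), substitute
$$s=\frac{(x+2y)(g-x)}{x(g-x-y)},\qquad 0<y<g-x.$$
Then
$$s-1=\frac{y(2g-x)}{x(g-x-y)},\qquad \frac{ds}s=\frac{(2g-x)\,dy}{(x+2y)(g-x-y)},\qquad 1+\frac{sx}{g-x}=\frac{g+y}{g-x-y}.$$
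Therefore
$$h(g,x)=\frac{\sqrt{2x}}\pi\int_0^{g-x}\frac{e^{-\Lambda/2}}{(x+2y)\sqrt y}\,dy,$$
where
$$\Lambda=-\log\Big(1-\frac x{2g}\Big)-(g-2)\log\Big(1-\frac{x+y}g\Big)+(g-1)\log\Big(1+\frac yg\Big).$$
For $g>x+y$, expanding the logarithms gives $\Lambda=x+2y+\sum_{k\ge1}a_kg^{-k}$, with
$$a_k=\frac{(x/2)^k}k+(x+y)^k\Big(\frac{x+y}{k+1}-\frac2k\Big)+(-y)^k\Big(\frac y{k+1}+\frac1k\Big).$$
We have $a_1=(x-3)(x/2+y)\ge0$. For $k\ge2$ we have $x/(k+1)\ge2/k$, so the middle term is at least
$$(y^k+kxy^{k-1})\frac y{k+1}\ge y^k\Big(\frac y{k+1}+\frac1k\Big).$$
Thus every $a_k$ is nonnegative. The integrand and the range of integration both increase with $g$, and hence so does $h(g,x)$.

*Case $x<3$.* Here $g_0<4$. Otherwise the first case would give
$$h(g_0,x)\ge h(g_0,3)\ge h(4,3)=\frac13-\frac{\sqrt3}{2\pi}>0.05.$$
For $\max(1,x)<g<4$, put
$$a=\frac{g-1}2,\qquad L=-\log\Big(1-\frac xg\Big),\qquad p(a)=\frac{\sqrt\pi\,\Gamma(a+1)}{\Gamma(a+\frac12)}.$$
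The Beta representation gives
$$h(g,x)=\frac{e^{-aL}}{p(a)}\int_0^1\big(1-e^{-L}v^{1/a}\big)^{-1/2}dv .$$
The integral is at least one and increases with $g$. Also $p(a)\le p(3/2)=3\pi/4$.

Consider any such $g$ with $h(g,x)\le0.05$. Then $e^{aL}\ge80/(3\pi)>e^2$, so $aL>2$ and $L>4/3$. In particular
$$\frac xg=1-e^{-L}>\frac L{1+L}>\frac2{a+2}>\frac1g.$$
Taking $g=g_0$ proves $x>1$.

The digamma function $\psi$ is concave and satisfies $\psi(a+1)-\psi(a)=1/a$. Hence $\psi(a+1)-\psi(a+\frac12)\le1/(2a)<L/4$. It follows that
$$2\frac{\partial}{\partial g}\log\frac{e^{-aL}}{p(a)}
=\frac{e^L-1}{1+1/(2a)}-L-\psi(a+1)+\psi(a+\tfrac12)
>L\Big(\frac{1+L/2}{1+L/4}-\frac54\Big)>0 .$$
So $\partial h/\partial g>0$ at every $g\in(x,g_0]$ where $h\le0.05$.

Suppose $h(g_1,x)>h(g_0,x)$ for some $g_1\in(x,g_0)$. At the first $g>g_1$ where $h(g,x)=h(g_0,x)$, the derivative would be nonpositive. This is a contradiction. ∎

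**Proof of Proposition A.1.**

*Step 1: an exact formula.* Write $X=V^{1/2}\xi$ with $\xi$ standard normal. Choose orthonormal coordinates for $\xi$ in which
$$Q=\sum_im_i\xi_i^2,\qquad \ell=\sum_i\beta_i\xi_i,\qquad m_i\ge0.$$
In these coordinates $V=\operatorname{diag}(m_i)+\beta\beta'/G$ and $r(s)=s\beta'(\mathrm{Id}+sV)^{-1}\beta$. Put
$$q(s)=\sum_i\frac{s\beta_i^2}{1+sm_i},\qquad d_0(s)=\prod_i(1+sm_i),\qquad d(s)=\det(\mathrm{Id}+sV).$$
The rank-one update formulas give
$$d=d_0\,(1+q/G),\qquad r=\frac q{1+q/G}. \tag{7}$$

If $q(\infty)\le\kappa$, then $\ell^2\le\kappa Q$ by Cauchy–Schwarz, and there is nothing to prove. Otherwise, rescale $X$ so that $q(1)=\kappa$. Rescaling affects neither the event nor condition (4).

The matrix of the quadratic form $Q-\ell^2/\kappa$ is $\operatorname{diag}(m_i)-\beta\beta'/\kappa$. It has at most one negative eigenvalue. Moreover,
$$\det\big(\mathrm{Id}+s[\operatorname{diag}(m_i)-\beta\beta'/\kappa]\big)=d_0(s)\,(1-q(s)/\kappa),$$
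which vanishes at $s=1$. Its eigenvalues are therefore $-1$ and some $y_i\ge0$.

Let $r_*=r(1)=\kappa/(1+\kappa/G)$. By (7),
$$(s-1)\prod_i(1+sy_i)=d_0(s)\Big(\frac{q(s)}\kappa-1\Big)=d(s)\Big(\frac{r(s)}{r_*}-1\Big).$$
Applying (5) conditionally to $\Pr(\xi_0^2>\sum_iy_i\xi_i^2)$ gives
$$\Pr(\ell^2>\kappa Q)=\frac1\pi\int_1^\infty d(s)^{-1/2}\Big(\frac{r(s)}{r_*}-1\Big)^{-1/2}\frac{ds}s .$$

*Step 2: removing the determinant.* By (4),
$$\log d(s)=\int_0^s\operatorname{tr}R_u\,\frac{du}u\ge\frac1b\int_0^sr(u)\,\frac{du}u .$$
Thus $\Pr(\ell^2>\kappa Q)\le\mathcal F(r)$, where
$$\mathcal F(f)=\frac1\pi\int_1^\infty\exp\Big\{-\frac1{2b}\int_0^sf(u)\frac{du}u-\frac12\log\Big(\frac{f(s)}{r_*}-1\Big)\Big\}\frac{ds}s .$$
Here $f$ ranges over nonnegative functions that exceed $r_*$ on $(1,\infty)$. The exponent is convex and decreasing in $f$. Hence $\mathcal F$ is convex and decreasing.

*Step 3: reduction to Student laws.* The weights $w_i=\beta_i^2/[\kappa(1+m_i)]$ sum to one, and
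$$q=\sum_iw_iq_i,\qquad q_i(s)=\frac{\kappa s(1+m_i)}{1+sm_i}.$$
Put $r_i=q_i/(1+q_i/G)$. Each $r_i$ is strictly increasing, with $r_i(1)=r_*$. The map $q\mapsto q/(1+q/G)$ is concave, so $r\ge\sum_iw_ir_i$ on $(0,\infty)$. Consequently
$$\Pr(\ell^2>\kappa Q)\le\sum_iw_i\mathcal F(r_i).$$

We can write
$$r_i(s)=bg_i\frac{s\omega_i}{1+s\omega_i},\qquad \omega_i=m_i+\frac{\kappa(1+m_i)}G,\qquad g_i=\frac{\kappa(1+m_i)}{b\,\omega_i}\le\frac Gb .$$
Let $x=r_*/b$. The equation $r_i(1)=r_*$ gives $g_i>x$ and $\omega_i=x/(g_i-x)$.

The definition of $\kappa$ gives $x/(G/b-x)=c_\nu(\tau)^2/\nu$, so $h(G/b,x)=\tau$. Lemma A.1 then gives $g_i>x>1$. Finally,
$$\frac1b\int_0^sr_i(u)\frac{du}u=g_i\log(1+s\omega_i),\qquad \frac{r_i(s)}{r_*}-1=\frac{s-1}{1+s\omega_i}.$$
Comparing with (6), we obtain $\mathcal F(r_i)=h(g_i,x)$. By Lemma A.1, this is at most $h(G/b,x)=\tau$. ∎

### A.2 Proof of the main results

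#### A.2.1 Proof of Theorem 2.1

Apply Proposition A.1 in the space of symmetric matrices, with $e=I$ and $X=S-\alpha I$. Then $\ell=G(\hat\alpha-\alpha)$ and $Q=G\nu\hat s^2$, so the rejection event is $\{\ell^2>\kappa Q\}$. It remains to verify (4).

We have $X=\sum_k\xi_kS_k$, where $S_k$ is the symmetric part of $A'X_kB$. Let $W$ be the linear map with columns $\sqrt s\,S_k$, so that $WW'=sV$. For $J\subseteq\{1,\dots,K\}$, let $\delta_J=\det(W_J'W_J)$, with $\delta_\emptyset=1$. Let $e_J$ be the orthogonal projection of $e$ on the span of $\{S_k:k\in J\}$.

We claim that
$$\operatorname{tr}R_s=\frac{\sum_J\delta_J|J|}{\sum_J\delta_J},\qquad r(s)=\frac{\sum_J\delta_J\|e_J\|^2}{\sum_J\delta_J}. \tag{8}$$
These are known identities for determinantal point processes (Dereziński, Khanna and Mahoney, 2020). We include a proof.

Expansion in principal minors gives $\det(\mathrm{Id}+W'W)=\sum_J\delta_J$. Since $\delta_J$ is proportional to $s^{|J|}$, logarithmic differentiation in $s$ gives the first identity.

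Next, apply the same expansion to $W'(\mathrm{Id}-ee'/G)W$, and use the rank-one determinant formula on both sides. This gives
$$\det(\mathrm{Id}+W'W)\Big(1-\frac{r(s)}G\Big)=\sum_J\delta_J\Big(1-\frac{\|e_J\|^2}G\Big),$$
where sets $J$ with linearly dependent columns contribute zero. The second identity follows.

Now $e_J$ is the symmetric part of a matrix of rank at most $b|J|$. Its quadratic form vanishes on the kernel of that matrix, a subspace of codimension at most $b|J|$. Hence $e_J$ has at most $b|J|$ positive eigenvalues, and
$$\|e_J\|^2=\langle e,e_J\rangle=\operatorname{tr}e_J\le\sqrt{b|J|}\,\|e_J\| .$$
So $\|e_J\|^2\le b|J|$, and (8) yields (4).

For sharpness, let $M$ be the $N\times G$ matrix of cohort indicators, and let $P_{th}=1\{t\ge t_h\}$. Then $D=MP'$ and $A'M=P'B=I$. Let $U$ be diagonal, with $G/b$ iid standard normal values each repeated $b$ times, and take $\eta=MUP'$. This law is in $\mathcal M_b$. Under it, $(\hat\alpha-\alpha)/\hat s$ is the ordinary $t$-statistic of the $G/b$ values. ∎

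#### A.2.2 Proof of Theorem 2.2

Apply Proposition A.1 in the space of all $G\times G$ matrices, with $X=U$ and $e=I$. Assumption 2.2 is a form of the reduction criterion of quantum information theory. Our verification of (4) adapts the majorization argument of Hiroshima (2003).

Let $\Omega=\mathbb EUU'$, with positive eigenvalues $\rho_i$ and corresponding orthonormal eigenvectors $u_i$. The assumption reads
$$\langle H,VH\rangle\le b\operatorname{tr}(H'\Omega H).$$
Put $f(y)=y/(1+y)$. Choosing $H=(I+sb\Omega)^{-1}$ gives
$$r(s)=\min_H\big\{\|I-H\|^2+s\langle H,VH\rangle\big\}\le\sum_if(sb\rho_i). \tag{9}$$

Let $v_k$ be the positive eigenvalues of $V$, with orthonormal eigenmatrices $E_k$. Then $\Omega=\sum_kv_kE_kE_k'$. The numbers $p_{ki}=v_k\|E_k'u_i\|^2/\rho_i$ satisfy
$$\sum_kp_{ki}=1,\qquad \sum_ip_{ki}\rho_i=v_k,\qquad \sum_ip_{ki}=v_ky_k,$$
where $y_k=\operatorname{tr}(E_k'\Omega^+E_k)$ and $\Omega^+$ is the pseudoinverse.

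Taking $H=\Omega^+E_k$ in the assumption gives $v_ky_k^2\le\langle H,VH\rangle\le by_k$. Hence $\sum_ip_{ki}\le b$. Since $f$ is concave with $f(0)=0$,
$$f(sv_k)\ge\sum_i\frac{p_{ki}}b\,f(sb\rho_i).$$
Summing over $k$ and using (9) gives $b\operatorname{tr}R_s\ge r(s)$. ∎

#### A.2.3 Proof of Corollary 2.1

We first record a consequence of (4). Dividing by $s$ and letting $s\to0$ gives $\mathbb E\ell^2\le b(\mathbb EQ+\mathbb E\ell^2/G)$. Under Assumption 2.1, this says
$$\mathbb E\hat s^2\ge\operatorname{var}(\hat\alpha). \tag{10}$$

Let $\tilde\lambda=\sqrt N\lambda$, and let $\mu_g^e$ be the mean loading in cohort $g$. By the law of large numbers and the central limit theorem, $\sqrt N(Z-\alpha I)$ converges in distribution to the matrix with entries
$$\sum_f\big(\mu_g^e(f)-\mu_0^e(f)\big)\Delta\tilde\lambda_{t_h}(f)+\zeta_g(h)-\zeta_0(h).$$
Here $\zeta_0,\dots,\zeta_G$ are centered Gaussian vectors, independent of each other and of $\tilde\lambda$. Each $\zeta_g$ contributes rank-one terms, and each block of factors contributes terms of rank at most $b$. So the proof of Theorem 2.1 applies to the limit.

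By (10), nondegeneracy and $c_\nu(\tau)>1$, the limiting quadratic form $\ell^2-\kappa Q$ has negative mean. It is therefore not identically zero, and it has no atom at zero. The continuous mapping theorem finishes the proof. ∎

#### A.2.4 Proof of Proposition 2.1

Let $\delta=\hat\alpha-\bar\alpha$. The claim is trivial if $\delta$ has variance zero, so scale its variance to one.

We can write $\hat s=\|W+w\|$, where $w$ is fixed and $(\delta,W)$ is centered Gaussian. Applying (10) to the errors gives $\mathbb E\|W\|^2\ge1$. For $0\le s<c^2$,
$$\Pr(|\delta|>c\hat s)\le\mathbb E\big[e^{s\delta^2/(2c^2)}e^{-s\|W+w\|^2/2}\big].$$
The first factor has mean $(1-s/c^2)^{-1/2}$. Under the law tilted by this factor, $W$ is centered Gaussian with a covariance $\Sigma\succeq\operatorname{var}(W)$. The tilted mean of the second factor is thus at most
$$\det(\mathrm{Id}+s\Sigma)^{-1/2}\le(1+s\operatorname{tr}\Sigma)^{-1/2}\le(1+s)^{-1/2}.$$
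Taking $s=(c^2-1)/2$ gives the result. ∎

### A.3 Proof of the lower bounds

Hold the unit and time effects fixed and suppress them. Let $\phi_v$ be the $N(0,v)$ density.

#### A.3.1 Proof of Proposition 3.1

The matrix $D=MP'$ has rank $G\le b$. If $\zeta\sim N(0,v)$ is independent of $\eta$, the law of $\eta+\zeta D$ is therefore in $\mathcal M_b$. Data with these errors and effect $\alpha_0$ have the same law as data with errors $\eta$ and effect $\alpha\sim N(\alpha_0,v)$. This proves the claim about tests.

For a valid set, it also gives
$$1-\tau\le\int\Pr\nolimits_\alpha(\alpha_0\in\mathcal C)\,\phi_v(\alpha-\alpha_0)\,d\alpha .$$
Average over $\alpha_0\in[-R,R]$ and let $R\to\infty$. The region $|\alpha|>R$ contributes $o(1)$. On the remaining region, use $\phi_v\le(2\pi v)^{-1/2}$. We obtain
$$\sup_\alpha\mathbb E_\alpha|\mathcal C|\ge(1-\tau)\sqrt{2\pi v}$$
for every $v$. ∎

#### A.3.2 Proof of Theorem 3.1

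Let $W_{gh}$ be the mean error increment of cohort $g$ at date $t_h$, and let $w_h$ be that of cohort $0$. These variables are independent and centered normal, with variances $\sigma^2=\sigma_u^2/n$ and $\sigma_0^2=\sigma_u^2/N_0$. We have $U=W-\mathbf 1w'$.

*Upper bound.* Symmetric traceless matrices form a space of dimension $m$. The projection of $W$ on this space has expected squared norm $m\sigma^2$. The projection of $\mathbf 1w'$ has squared norm
$$\frac{G\|w\|^2+(\mathbf 1'w)^2}2-\frac{(\mathbf 1'w)^2}G,$$
whose mean is $m\sigma_0^2$. Hence $\mathbb E\hat s^2=s_*^2(1+n/N_0)$, while $\operatorname{var}(\hat\alpha)=(\sigma^2+\sigma_0^2)/G$. Jensen's inequality gives the upper bound.

*A least favorable distribution.* Let $\zeta\sim N(0,s_*^2-\sigma^2/G)$ be independent of $\eta$. We show that the law of $\eta+\zeta D$ is in $\mathcal M_b$. The construction is a real analogue of the isotropic states of Terhal and Horodecki (2000).

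Let $\Pi$ be the orthogonal projector on a uniformly random $b$-dimensional subspace of $\mathbb R^G$. Write $\Pi=(b/G)I+\Pi_0$. Then $\mathbb E\Pi_0=0$ and $\|\Pi_0\|^2=b(G-b)/G$. Orthogonal conjugation acts irreducibly on symmetric traceless matrices. The covariance of $\Pi_0$ is therefore $b(G-b)/(Gm)$ times the identity on that space.

Put $k^2=\sigma^2Gm/[b(G-b)]$, and consider the centered Gaussian matrix with the same second moments as $k\Pi$. By Carathéodory's theorem, it is a finite Gaussian series whose coefficients are multiples of rank-$b$ projectors. Its traceless part has covariance $\sigma^2$ times the identity. Its coefficient on $I$ is independent of that part, and has variance $k^2b^2/G^2=s_*^2$.

Add to it the independent skew-symmetric matrix
$$\frac\sigma{\sqrt2}\sum_{g<h}\xi_{gh}(e_ge_h'-e_he_g'),$$
where the $e_g$ are coordinate vectors and the $\xi_{gh}$ are iid standard normal. Its terms have rank $2\le b$. The sum has the law of $W+\zeta I$, because in both matrices the scalar, symmetric traceless and skew parts are independent with the same laws.

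Now let $\eta^\perp=\eta-MWP'$. It is independent of $W$. Its increments are independent over time, so it is a Gaussian series of rank-one matrices. Therefore
$$\eta+\zeta D=\eta^\perp+M(W+\zeta I)P'$$
has a law in $\mathcal M_b$.

*Lower bound.* Let $O=\eta-(\operatorname{tr}W/G)D$, which is independent of $\operatorname{tr}W$. The data take the form $xD+O$, with $x$ independent of $O$. At the benchmark, $x\sim N(\alpha,\sigma^2/G)$. Under the law just constructed, $x\sim N(\alpha,s_*^2)$.

Let $\bar L=\sup_\alpha\mathbb E_\alpha|\mathcal C|$ at the benchmark, and assume it is finite. Put $l(x)=\mathbb E|\mathcal C(xD+O)|$. Then
$$\int l(x)\,\phi_{\sigma^2/G}(x-\alpha)\,dx\le\bar L\qquad\text{for all }\alpha.$$
Integrating over $|\alpha|\le R+\sqrt R$ shows that, as $R\to\infty$,
$$\frac1{2R}\int_{-R}^Rl(x)\,dx\le\bar L+o(1).$$

Validity under the constructed law requires, for every $\alpha$,
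$$1-\tau\le\int\Pr\big(\alpha\in\mathcal C(xD+O)\big)\,\phi_{s_*^2}(x-\alpha)\,dx .$$
Average over $\alpha\in[-R,R]$. The region $|x|>R$ contributes $o(1)$.

A set of Lebesgue measure $y$ has $N(x,s_*^2)$ probability at most $\Psi(y)=2\Phi\big(y/(2s_*)\big)-1$, where $\Phi$ is the standard normal distribution function. Since $\Psi$ is increasing and concave, Jensen's inequality gives
$$1-\tau\le\frac1{2R}\int_{-R}^R\Psi(l(x))\,dx+o(1)\le\Psi\big(\bar L+o(1)\big)+o(1).$$
Hence $\bar L\ge2z_\tau s_*$. ∎
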